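\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\operatorname{H}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Flux}{\operatorname{Flux}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The change in helicity under a diffeomorphism]{Separating two copies of a form gives a short proof of the change-of-helicity formula in $\R^{2k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R25; Secondary: 58A12}
\keywords{helicity, linking number, flux tubes}

\begin{abstract}
Helicity measures how the integral curves of a vector field link one another, and it extends to closed $(k+1)$-forms on a domain in $\R^{2k+1}$ which pull back to zero on the boundary. Cantarella and Parsley proved that an orientation-preserving diffeomorphism changes the helicity of such a form by an explicit quadratic function of its fluxes. We give a short proof of their theorem in every dimension. Treating helicity as a function of two forms, we show by Stokes' theorem that its change depends only on their fluxes. We may then give the two forms disjoint supports, after which helicity is a linking number and the formula can be read off. The proof uses no Biot--Savart operator, configuration space, Hodge decomposition, or cup product on the boundary.
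\end{abstract}

\maketitle

\section{Introduction}

Two disjoint closed curves in $\R^3$ have a linking number, which can be found either from Gauss's double integral or by counting the signed intersections of one curve with a surface spanning the other. If we replace the tangent vectors in Gauss's integral by a divergence-free field $V$ tangent to the boundary of a domain $\Omega$, we obtain the \emph{helicity}
\begin{equation}\label{classical}
\Hel(V)=\frac1{4\pi}\int_{\Omega\times\Omega}V(x)\times V(y)\cdot\frac{x-y}{|x-y|^3}\,dx\,dy .
\end{equation}

This quantity entered plasma physics in 1958 as a conservation law of Woltjer~\cite{Wo}. In 1969 Moffatt~\cite{Mo} related it to the linking of flux tubes, and Arnol'd~\cite{Ar} later recognized it as an asymptotic version of the Hopf invariant, for which Whitehead~\cite{Wh} had given an integral formula. Helicity is unchanged when the field is carried along by a volume-preserving isotopy. A general diffeomorphism can twist or relink the handles of $\Omega$, and Cantarella and Parsley~\cite{CP} determined what then happens to helicity. Their answer is stated for differential forms.

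\begin{definition}
Fix $k\ge1$. A \emph{domain} is a compact $(2k+1)$-dimensional submanifold of $\R^{2k+1}$ with smooth boundary, not necessarily connected. A smooth form on a domain is \emph{Dirichlet} if its pullback to the boundary is zero.
\end{definition}

The field $V$ corresponds to the closed Dirichlet $2$-form $\det(V,\cdot,\cdot)$, and \eqref{classical} extends to a helicity $\Hel(\alpha)$ for closed Dirichlet $(k+1)$-forms $\alpha$ (Definition~\ref{def:helicity}).

The real homology $H_k(\bdy\Omega)$ has an \emph{Alexander basis}, consisting of cycles $s_1,\dots,s_n$ which bound outside $\Omega$ and dual cycles $t_1,\dots,t_n$ which bound chains $\tau_1,\dots,\tau_n$ inside. An orientation-preserving diffeomorphism $f\colon\Omega\to\Omega'$ determines a matching basis on $\bdy\Omega'$, and numbers $c_{ij}$ such that
\begin{equation}\label{cij}
f_*t_j=t_j',\qquad f_*s_j=s_j'+\sum_i c_{ij}\,t_i' .
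\end{equation}
The precise definitions are in Proposition~\ref{basis}. We write $\Flux(\alpha,\tau)=\int_\tau\alpha$, and for any form $\alpha$ on $\Omega$ we write $\alpha'=(f^{-1})^*\alpha$.

\begin{theorem}[Cantarella--Parsley {\cite[\S5.4]{CP}}]\label{main}
For every orientation-preserving diffeomorphism $f\colon\Omega\to\Omega'$ of domains in $\R^{2k+1}$ and every closed Dirichlet $(k+1)$-form $\alpha$ on $\Omega$,
\[
\Hel(\alpha')-\Hel(\alpha)=\sum_{i,j}c_{ij}\Flux(\alpha,\tau_i)\Flux(\alpha,\tau_j).
\]
Moreover, $c_{ij}=(-1)^{k+1}c_{ji}$.
\end{theorem}

The original proof constructs the Biot--Savart primitives of $\alpha$ and $\alpha'$ by fiber integration on a compactified configuration space. It turns the change in helicity into an integral over $\bdy\Omega$, with one case for each parity of $k$, and evaluates that integral from the periods of the primitives and the cup product algebra of $\bdy\Omega$.

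The shortest other route we know applies when $k=1$. MacTaggart and Valli~\cite{MV}, generalizing a formula of Bevir and Gray, express helicity through an arbitrary vector potential and its periods, and this case of the theorem can be deduced from their expression; see also~\cite{PN,LNP}. They note that an identity of Blank, Friedrichs and Grad can replace the computation on the boundary. To connect their expression with~\eqref{classical}, they still rely on the theory of the Biot--Savart operator~\cite{CDG}. Thus both routes need a particular primitive of the discontinuous form obtained by extending $\alpha$ by zero, together with its periods on the hypersurface of discontinuity.

We avoid this primitive by changing the form. The helicity integral contains two copies of $\alpha$. We will see that the \emph{change} in helicity is unaffected if each copy is replaced, independently, by any form with the same fluxes. So we move one copy away from the boundary and the other into a thin collar, where they no longer meet.

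Consider a round solid torus in $\R^3$, a form of flux $F$, and a map which gives the torus $q$ full twists. We concentrate one copy of the form along the core circle, and the other along a longitude which does not link the core. After twisting, these curves link $q$ times, so helicity changes by $qF^2$. The general proof is the same.

Section~\ref{sec:stokes} proves the two facts about the helicity integral that we need. Both are classical in substance. Lemma~\ref{stokes} is a weak form of Amp\`ere's law, the property of linking forms used in~\cite[Chapter~III]{AK} and~\cite[\S4]{CP}. Lemma~\ref{gauss} is Gauss's linking formula for flux tubes, as in~\cite{Mo,Ca} and~\cite[\S17]{BT}. The idea of cancelling a common part from a difference of helicities appears in the relative helicity of Berger and Field~\cite{BF}. Our contribution is the reduction of Theorem~\ref{main} to forms with disjoint supports, which is carried out in Section~\ref{sec:change}. We assume only textbook topology, and the construction of Alexander bases is included in Appendix~\ref{app}.

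\section{Computing helicity with Stokes' theorem}\label{sec:stokes}

We first define the helicity of a pair of forms. We then evaluate it when one form has a Dirichlet primitive, and when the two forms are separated. Throughout, chains are smooth singular chains with real coefficients. A form supported in the interior of a domain is extended by zero without comment.

\subsection{The helicity of a pair of forms}

Let $\omega$ be the closed $2k$-form on $\R^{2k+1}-\{0\}$ obtained by pulling back the standard volume form of $S^{2k}$, scaled to have integral $1$, under $z\mapsto z/|z|$. Let $G$ be the pullback of $\omega$ under $(x,y)\mapsto y-x$. Subscripts $x$ and $y$ denote pullback from the first and second factors of $\Omega\times\Omega$.

\begin{definition}\label{def:helicity}
For closed Dirichlet $(k+1)$-forms $\alpha$ and $\beta$ on a domain $\Omega$, set
\[
\Hel(\alpha,\beta)=\int_{\Omega\times\Omega}\alpha_x\wedge\beta_y\wedge G,
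\qquad \Hel(\alpha)=\Hel(\alpha,\alpha).
\]
\end{definition}

The coefficients of $G$ are $O(|x-y|^{-2k})$, so the integral converges absolutely. The number $\Hel(\alpha)$ is the helicity of~\cite[\S2.2]{CP}, where the same integrand is used and the diagonal is replaced by a boundary of measure zero. For $k=1$ it is~\eqref{classical}.

Exchanging $x$ and $y$ reverses the orientation of $\Omega\times\Omega$, sends $G$ to $-G$, and sends $\alpha_x\wedge\beta_y$ to $(-1)^{k+1}\beta_x\wedge\alpha_y$. Therefore
\begin{equation}\label{symmetry}
\Hel(\alpha,\beta)=(-1)^{k+1}\Hel(\beta,\alpha).
\end{equation}

\subsection{Forms with a Dirichlet primitive}

The next lemma is the only place where we deal with the singularity of $G$.

\begin{lemma}\label{stokes}
If $\eta$ is a Dirichlet $k$-form and $\beta$ is a closed Dirichlet $(k+1)$-form on a domain $\Omega$, then
\[
\Hel(d\eta,\beta)=\int_\Omega\eta\wedge\beta .
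\]
\end{lemma}

\begin{proof}
Put $m=2k+1$. Choose a smooth function $\chi$ on $\R^m$ which is $0$ near the origin and $1$ outside the unit ball. Then $d(\chi\omega)=\rho\,dz_1\wedge\dots\wedge dz_m$, where $\rho$ is smooth and supported in the unit ball, and $\int\rho=\int_{S^{2k}}\omega=1$. Since $\omega$ is invariant under dilations, the smooth form $G_\eps=\chi((y-x)/\eps)\,G$ satisfies
\[
dG_\eps=\rho_\eps(y-x)\,\nu,\qquad \nu=(dy_1-dx_1)\wedge\dots\wedge(dy_m-dx_m),
\]
where $\rho_\eps(z)=\eps^{-m}\rho(z/\eps)$.

The form $\eta_x\wedge\beta_y\wedge G_\eps$ pulls back to zero on $\bdy\Omega\times\Omega$ and on $\Omega\times\bdy\Omega$. As $\beta$ is closed and $\eta_x\wedge\beta_y$ has odd degree, Stokes' theorem gives
\begin{equation}\label{cutoff}
\int_{\Omega\times\Omega}d\eta_x\wedge\beta_y\wedge G_\eps
=\int_{\Omega\times\Omega}\rho_\eps(y-x)\,\eta_x\wedge\beta_y\wedge\nu .
\end{equation}
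Because $(dy_l-dx_l)\wedge\nu=0$ for each $l$, multi-indices with $|I|+|J|=m$ satisfy
\[
dx_I\wedge dy_J\wedge\nu=dx_I\wedge dx_J\wedge\nu=dx_I\wedge dx_J\wedge dy_1\wedge\dots\wedge dy_m .
\]
So the right side of~\eqref{cutoff} is $\int_\Omega\eta\wedge\beta_\eps$, where $\beta_\eps$ is obtained by replacing each coefficient $\beta_J(x)$ of $\beta$ with $\int_\Omega\rho_\eps(y-x)\beta_J(y)\,dy$. The forms $\beta_\eps$ are uniformly bounded, and they tend to $\beta$ at every interior point as $\eps\to0$. Dominated convergence on both sides of~\eqref{cutoff} proves the lemma.
\end{proof}

\subsection{Forms with disjoint supports}

A cycle can be thickened into a form, its Poincar\'e dual. We give this form its physical name.

\begin{definition}
Let $b$ be a $k$-cycle in a domain $N$. A \emph{flux tube along $b$ in $N$} is a closed $(k+1)$-form $\beta$, supported in the interior of $N$, such that $\int_N\theta\wedge\beta=\int_b\theta$ for every closed $k$-form $\theta$ on $N$.
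\end{definition}

\begin{lemma}\label{gauss}
Let $\beta$ be a flux tube along $b$ in $N$, and let $\alpha$ be a closed, compactly supported $(k+1)$-form on $\R^{2k+1}$ which vanishes on $N$. If $B$ is any chain in $\R^{2k+1}$ with $\bdy B=b$, then
\[
\Hel(\alpha,\beta)=\int_B\alpha .
\]
\end{lemma}

\begin{proof}
A closed, compactly supported form on $\R^{2k+1}$ of degree $k+1<2k+1$ has a compactly supported primitive, by the Poincar\'e lemma~\cite[\S4]{BT}. Write $\alpha=d\eta$ accordingly, and note that $\eta$ is closed on $N$. Lemma~\ref{stokes}, applied on a large ball, gives
$\Hel(\alpha,\beta)=\int_N\eta\wedge\beta=\int_b\eta=\int_B\alpha$.
\end{proof}

\section{How much does a diffeomorphism change helicity?}\label{sec:change}

Fix an orientation-preserving diffeomorphism $f\colon\Omega\to\Omega'$ of domains. Let $E$ and $E'$ be the closures of $\R^{2k+1}-\Omega$ and $\R^{2k+1}-\Omega'$. We wish to compute the bilinear form
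\[
\Delta(\alpha,\beta)=\Hel(\alpha',\beta')-\Hel(\alpha,\beta)
\]
on closed Dirichlet $(k+1)$-forms. After recalling some topology, we treat the case in which one form has no flux and deduce the general formula from it.

\subsection{Background on duality and Alexander bases}

For a domain $M$, let $H^k(M)$ be the space of closed $k$-forms modulo exact forms. Let $H^{k+1}(M,\bdy M)$ be the space of closed Dirichlet $(k+1)$-forms modulo derivatives of Dirichlet forms. We use the de Rham and Lefschetz theorems in the following standard form; see~\cite{Du}, \cite[\S5]{BT} and~\cite[Theorem~3.43]{Ha}.

\begin{theorem}[de Rham, Lefschetz]\label{duality}
These spaces are finite-dimensional, and:
\begin{enumerate}
\item[(a)] Integration identifies $H^k(M)$ and $H^{k+1}(M,\bdy M)$ with the dual spaces of $H_k(M)$ and $H_{k+1}(M,\bdy M)$.
\item[(b)] The pairing $(\theta,\beta)\mapsto\int_M\theta\wedge\beta$ of $H^k(M)$ with $H^{k+1}(M,\bdy M)$ is nondegenerate.
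\item[(c)] Every class in $H^{k+1}(M,\bdy M)$ has a representative supported in the interior of $M$.
\end{enumerate}
\end{theorem}

Applying (b) and (c) to the functional $\theta\mapsto\int_b\theta$ shows that there is a flux tube along every $k$-cycle $b$ in $M$.

We can now define the objects in Theorem~\ref{main}. Choose a basis $e_1,\dots,e_n$ of $H_k(\Omega)$, and closed $k$-forms $\theta_1,\dots,\theta_n$ on $\Omega$ with $\int_{e_i}\theta_j=\delta_{ij}$.

\begin{proposition}\label{basis}
Each $e_j$ is the image of a unique class $s_j\in H_k(\bdy\Omega)$ which bounds in $E$. There is a unique basis $\tau_1,\dots,\tau_n$ of $H_{k+1}(\Omega,\bdy\Omega)$ such that
\begin{equation}\label{flux}
\Flux(\beta,\tau_j)=\int_\Omega\theta_j\wedge\beta
\end{equation}
for all closed Dirichlet $(k+1)$-forms $\beta$. The classes $s_j$ and $t_j=\bdy\tau_j$ form a basis of $H_k(\bdy\Omega)$.

If $s_j'$, $\tau_j'$, $t_j'$ are built in the same way from the basis $f_*e_j$ of $H_k(\Omega')$, then $\tau_j'=f_*\tau_j$, and \eqref{cij} holds for unique numbers $c_{ij}$.
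\end{proposition}

The proof is in Appendix~\ref{app}. Equation~\eqref{flux} is the de Rham form of the normalization $s_i^*\cup\tau_j^*=\delta_{ij}[\Omega]^*$ of~\cite[Appendix~B]{CP}, so these are the bases and constants used there. We use the same letters for homology classes and for chains representing them.

\subsection{When one form is fluxless}

Invariance of $\Hel(\alpha)$ for a form with no flux is well known; see~\cite[\S5.2]{CP}. For a pair of forms, it is enough that \emph{one} of them have no flux.

\begin{proposition}\label{fluxless}
If $\Flux(\alpha,\tau_i)=0$ for all $i$, then $\Delta(\alpha,\beta)=0$ for every $\beta$. Consequently, for arbitrary $\alpha$ and $\beta$, the number $\Delta(\alpha,\beta)$ depends only on their fluxes through $\tau_1,\dots,\tau_n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{duality}(a), $\alpha=d\eta$ with $\eta$ Dirichlet. Then $\alpha'=d\eta'$ with $\eta'$ Dirichlet. Lemma~\ref{stokes} and a change of variables give
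\[
\Delta(\alpha,\beta)=\int_{\Omega'}\eta'\wedge\beta'-\int_\Omega\eta\wedge\beta=0 .
\]
The second statement follows from bilinearity and~\eqref{symmetry}.
\end{proof}

\subsection{The general formula}

We are now free to pull the two forms apart. Theorem~\ref{main} follows by taking $\beta=\alpha$ in the next result.

\begin{theorem}\label{bilinear}
For all closed Dirichlet $(k+1)$-forms $\alpha$ and $\beta$ on $\Omega$,
\begin{equation}\label{formula}
\Delta(\alpha,\beta)=\sum_{i,j}c_{ij}\Flux(\alpha,\tau_i)\Flux(\beta,\tau_j).
\end{equation}
Moreover, $c_{ij}=(-1)^{k+1}c_{ji}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{fluxless}, we may replace each form by another with the same fluxes. Using Theorem~\ref{duality}(c), we assume that $\alpha$ vanishes on a closed collar $N$ of $\bdy\Omega$ in $\Omega$. Put
\[
F_j=\Flux(\beta,\tau_j),\qquad b=\sum_jF_js_j ,
\]
so that $b$ is a cycle in $\bdy\Omega\subset N$. By~\eqref{flux}, a flux tube along $b$ in $N$ has flux $\int_b\theta_j=F_j$ through $\tau_j$. We may therefore assume that $\beta$ is such a tube. Then $\beta'$ is a flux tube along $f(b)$ in $f(N)$, by a change of variables, and $\alpha'$ vanishes on $f(N)$. So Lemma~\ref{gauss} applies to both pairs of forms.

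The cycle $b$ bounds a chain in $E$, where $\alpha$ vanishes. Hence $\Hel(\alpha,\beta)=0$.

By~\eqref{cij}, the cycle $f(b)-\sum_{i,j}c_{ij}F_j\,\bdy f(\tau_i)$ is homologous in $\bdy\Omega'$ to $\sum_jF_js_j'$. It therefore bounds a chain $C$ in $E'$, where $\alpha'$ vanishes. Spanning $f(b)$ by $C+\sum_{i,j}c_{ij}F_j\,f(\tau_i)$, we find
\[
\Hel(\alpha',\beta')=\sum_{i,j}c_{ij}F_j\int_{f(\tau_i)}\alpha'=\sum_{i,j}c_{ij}\Flux(\alpha,\tau_i)\,F_j .
\]
This proves~\eqref{formula}. Every vector of fluxes occurs, by Theorem~\ref{duality}(a), so \eqref{symmetry} and~\eqref{formula} give $c_{ij}=(-1)^{k+1}c_{ji}$.
\end{proof}

For odd $k$ the matrix $(c_{ij})$ is symmetric, so $f$ preserves the helicity of every form exactly when this matrix is zero. For even $k$, both sides of the formula in Theorem~\ref{main} vanish. If $k=1$ and $f$ also preserves volume, then $\alpha'$ corresponds to $f_*V$ when $\alpha$ corresponds to $V$, and we recover the formula for vector fields.

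\subsection{Reading the formula as a change in linking number}

The same argument gives a statement with no reference to the boundary. Call a $k$-cycle $a$ \emph{dual} to $\alpha$ if $\int_a\theta=\int_\Omega\theta\wedge\alpha$ for all closed $k$-forms $\theta$ on $\Omega$. Recall that the linking number $\Lk(a,b)$ of disjoint $k$-cycles is the intersection number of $a$ with a chain $B$ spanning $b$. In terms of forms, it is the integral over $B$ of a flux tube along $a$ in a domain which misses $b$.

\begin{corollary}\label{linking}
If $a$ and $b$ are disjoint cycles in the interior of $\Omega$, both dual to $\alpha$, then
\[
\Hel(\alpha')-\Hel(\alpha)=\Lk(f(a),f(b))-\Lk(a,b).
\]
\end{corollary}

\begin{proof}
Choose flux tubes $\alpha_1$ along $a$ and $\alpha_2$ along $b$ in disjoint domains inside $\Omega$. By~\eqref{flux}, both have the fluxes of $\alpha$, so $\Delta(\alpha,\alpha)=\Delta(\alpha_1,\alpha_2)$. Lemma~\ref{gauss} gives $\Hel(\alpha_1,\alpha_2)=\Lk(a,b)$ and $\Hel(\alpha_1',\alpha_2')=\Lk(f(a),f(b))$.
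\end{proof}

\section{A further direction}

The right side of Corollary~\ref{linking} makes sense when $f$ is only a homeomorphism. One may ask whether the formula holds for two smooth fields whose flows are conjugate by a homeomorphism preserving volume and orientation. On closed $3$-manifolds, Edtmair and Seyfaddini~\cite{ES} prove the corresponding invariance of helicity for flows without rest points. Our argument does not address this question, since Proposition~\ref{fluxless} transports a primitive by $f$.

\appendix

\section{Constructing Alexander bases}\label{app}

Here we check that the terms in Theorem~\ref{main} are well defined. The argument is the usual Mayer--Vietoris one, which also begins the treatment in~\cite[Appendix~B]{CP}.

\begin{proof}[Proof of Proposition~\ref{basis}]
For $p\ge1$, the Mayer--Vietoris sequence of $\R^{2k+1}=\Omega\cup E$ shows that the inclusions induce an isomorphism
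\[
H_p(\bdy\Omega)\cong H_p(\Omega)\oplus H_p(E).
\]
For $p=k$, let $s_j$ correspond to $(e_j,0)$. These classes are a basis of a complement to the kernel $T$ of $H_k(\bdy\Omega)\to H_k(\Omega)$. For $p=k+1$, we see that $H_{k+1}(\bdy\Omega)\to H_{k+1}(\Omega)$ is onto. The exact sequence of the pair then shows that $\bdy$ maps $H_{k+1}(\Omega,\bdy\Omega)$ isomorphically onto $T$.

By Theorem~\ref{duality}(b), the functionals $\beta\mapsto\int_\Omega\theta_j\wedge\beta$ are a basis of the dual of $H^{k+1}(\Omega,\bdy\Omega)$. By Theorem~\ref{duality}(a), they are given by integration over a unique basis $\tau_j$. The classes $t_j=\bdy\tau_j$ are then a basis of $T$.

On $\Omega'$, the forms $\theta_j'$ are dual to the basis $f_*e_j$. For every closed Dirichlet $\beta$, a change of variables gives
\[
\int_{\tau_j'}\beta'=\int_{\Omega'}\theta_j'\wedge\beta'=\int_\Omega\theta_j\wedge\beta=\int_{\tau_j}\beta=\int_{f_*\tau_j}\beta' .
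\]
Hence $\tau_j'=f_*\tau_j$ and $t_j'=f_*t_j$. Finally, $f_*s_j$ and $s_j'$ have the same image $f_*e_j$ in $H_k(\Omega')$, so their difference is a unique linear combination of the $t_i'$. This is~\eqref{cij}.
\end{proof}

\end{document}
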